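\documentclass[envcountsame]{llncs}

\makeatletter
\renewcommand*\l@author[2]{}
\renewcommand*\l@title[2]{}
\makeatother

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\vp}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Uhit}{\mathcal{UHIT}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\pao}[2]{\langle #1\rightarrow #2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ldeg}{ld}
\DeclareMathOperator{\dpl}{DP}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\UC}{UC}

\begin{document}
\pagestyle{headings}

\title{On the resolution complexity of\\ unsatisfiable hitting clause-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
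\institute{}
\maketitle

\begin{abstract}
  A clause-set is \emph{hitting} if any two of its clauses clash. The unsatisfiable hitting clause-sets $F \in \Uhit$ are the partitions of the boolean cube into subcubes. They are minimally unsatisfiable, their unsatisfiability is verified by adding up one number per clause, and DP-reduction on them does not depend on the order of the variables. Peitl and Szeider asked whether they are hard for resolution, and no superpolynomial lower bound was known. Let $R(m)$ be the largest number of resolution steps needed to refute an $F \in \Uhit$ with at most $m$ clauses. We prove
  \begin{displaymath}
    \Omega\Big(\frac{(\log m)^{13/12}}{(\log\log m)^{1/12}}\Big) \le \log R(m) \le (\log m)^2 .
  \end{displaymath}
  So resolution does not polynomially simulate the proof system \textsc{Hitting}, and there are nonsingular $F \in \Uhit$ on which every order of DP-reductions causes a superpolynomial blow-up. The lower bound rests on clause-sets in $\Uhit$ with clauses of length at most $k$ and resolution width at least $k^{13/12-o(1)}$. As further applications we obtain a superpolynomial lower bound for cutting planes on $\Uhit$, and a total boolean function whose dag-like query complexity is polynomially larger than its unambiguous certificate complexity, which answers a question of Filmus, Hirsch, Riazanov, Smal and Vinyals.
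\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Unsatisfiable hitting clause-sets, forming the class $\Uhit$, are the minimally unsatisfiable clause-sets without any overlap: every total assignment falsifies exactly one clause. They have two properties which suggest that they should be easy to refute.
\begin{itemize}
\item By Iwama \cite{Iw89}, a hitting clause-set $F$ is unsatisfiable iff $\sum_{C \in F} 2^{-\abs{C}} = 1$. So membership in $\Uhit$ is decidable in polynomial time.
\item By Kullmann and Zhao \cite{KZ13}, the class is stable under Davis-Putnam reduction (``DP-reduction''), and the result of a series of such reductions depends only on the set of eliminated variables. Moreover singular DP-reduction, which eliminates a variable occurring only once in one sign, leads to a unique nonsingular normal form.
\end{itemize}
The first property is a counting argument, and yields no resolution refutation. The second yields one, but gives no control over its size once the singular variables are used up. This leaves the following questions.
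\begin{itemize}
\item Can every $F \in \Uhit$ be refuted by DP-reduction with only polynomially many clauses?
\item If not, does $F$ at least have \emph{some} resolution refutation of polynomial size?
\end{itemize}
We answer both questions in the negative.

\subsection{Investigations into the hardness of $\Uhit$}
\label{sec:history}

The resolution complexity of $\Uhit$ was posed as a problem by Peitl and Szeider \cite{PS23}. They reduced it to the irreducible clause-sets of \cite{KZ16}, and computed shortest refutations of small instances; these experiments suggested hardness. Infinite families of irreducible clause-sets were then constructed in \cite{FHKIRSV23}.

The best known bounds are due to Filmus, Hirsch, Riazanov, Smal and Vinyals \cite{FHRSV24}. Every $F \in \Uhit$ with $m$ clauses has a tree-like refutation of size $2^{O(\log^3 m)}$, so exponential lower bounds are impossible. For \emph{tree-like} resolution they obtained a quasi-polynomial lower bound, using the separation of subcube partitions from decision trees in \cite{AKK16}. However they also showed that their hard instances have general (dag-like) refutations of polynomial size, and they left the general case open. They traced the difficulty to a question in query complexity: for functions, dag-like query complexity had not been separated even from ordinary certificate complexity, and the usual tools, composition and cheat sheets, do not yield such a separation.

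In \cite{FHRSV24} also the proof system \textsc{Hitting} is introduced, where a refutation of $G$ is some $F \in \Uhit$ such that every clause of $F$ contains a clause of $G$. It is polynomially simulated by Extended Frege \cite{FHRSV24}, and by $\mathrm{TC}^0$-Frege, as recently shown by Uezato and Sonoda \cite{US26}.

\subsection{Overview on results}
\label{sec:overview}

Section \ref{sec:upper} extends singular DP-reduction on $\Uhit$ to arbitrary variables, and obtains refutations with fewer than $m^{\log m}$ steps (Theorem \ref{thm:upper}). This short argument only serves to delimit the lower bounds, which are the subject of the paper. The hard clause-sets are built in three stages.
\begin{enumerate}
\item Section \ref{sec:races} provides \emph{pointers}, boolean encodings of a value in $\set{0,\dots,r}$. A nonzero value has a short certificate and is detected by most small samples, while the value $0$ can be expensive to certify.
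\item Section \ref{sec:scenarios} partitions the value-vectors of many pointers into \emph{scenarios}. Each scenario mentions only few pointers. Nevertheless an adversary can move out of any given scenario, even if many boolean variables are held fixed.
\item In Section \ref{sec:election} every scenario receives its own variables, which name one alleged error in it. Some scenario always withstands its objection, but possibly many do, and for a hitting clause-set we must single out one of them by a short certificate. For this purpose every scenario also receives a sample, and \emph{a nonzero value of a pointer counts only if all scenarios whose samples overlook it are defeated by their objections}. Then all undefeated scenarios, each using just its own sample, compute the same values, and so they can agree on a leader.
\end{enumerate}
In Section \ref{sec:lower} we obtain the first main result, Theorem \ref{thm:width}, a polynomial gap between clause-length and resolution width on $\Uhit$. The second main result, Theorem \ref{thm:size}, is the superpolynomial lower bound on resolution size. Applications follow in Section \ref{sec:app}, and open problems in Section \ref{sec:open}.

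\subsection{Remarks on related publications}
\label{sec:related}

The new idea of the lower bound is the election in Section \ref{sec:election}, together with a set-up in which it can be applied. Several other ingredients are known.
\begin{enumerate}
\item The races of Subsection \ref{sec:defrace} are unambiguous DNFs with quadratically larger $0$-certificates. This gap was obtained up to logarithmic factors in \cite{BBGJK21}, and without them by Pabbaraju \cite{Pa26}, whose pairwise comparisons we follow. That sampling can be cheaper than certification for total functions was shown in \cite{BK26,AIK26}. We claim no novelty for either phenomenon, but we prove the specific properties needed here.
\item Taking a conjunction of many copies of a function, in order to pay only once for its expensive side, is a device from \cite{AKK16}.
\item Attaching a block of variables to every possible outcome resembles cheat sheets \cite{ABK16}. Letting it name an error in that outcome resembles the passage from computations with an NP-oracle to local search \cite{BK94}. The samples form an ordinary averaging sampler (see \cite{Zu97}).
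\item Width is bounded by the method of Atserias and Dalmau \cite{AD08}, and is turned into size by the substitution of Alekhnovich and Razborov (see \cite{Be02}).
\end{enumerate}
Apart from Hoeffding's inequality and elementary facts on resolution, the proofs of the main results are self-contained. The application to cutting planes uses the lifting theorem of \cite{GGKS20}.

\subsection{Applications}
\label{sec:introapp}

Every $F \in \Uhit$ is its own \textsc{Hitting} refutation. So resolution does not polynomially simulate \textsc{Hitting}, and together with the separation in the other direction from \cite{FHRSV24} the two systems are incomparable. Every SAT algorithm whose runs translate efficiently into resolution refutations needs superpolynomial time on the polynomial-time class of hitting clause-sets. For DP-reduction this is spelled out in Corollary \ref{cor:dp}. Linear inequalities do not suffice to carry out Iwama's counting argument either (Theorem \ref{thm:cp}). Finally, Theorem \ref{thm:function} gives the separation in query complexity asked for in \cite{FHRSV24}, in its stronger form for unambiguous certificates.

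\section{Preliminaries}
\label{sec:prelim}

The notation for clause-sets is that of \cite{KZ13}. We write $[r] := \set{1,\dots,r}$, and $\log$ is the binary logarithm.

\subsection{Clause-sets}

A \textbf{clause} is a finite set of literals containing no complementary pair $x, \ol{x}$, and a \textbf{clause-set} is a finite set of clauses. The empty clause is $\bot$. A clause-set $F$ has $c(F)$ clauses and $n(F) = \abs{\var(F)}$ variables, and $\ldeg_F(x)$ counts the clauses containing the literal $x$. We call $F$ \textbf{nonsingular} if each of its variables occurs at least twice in each sign.

A partial assignment $\vp$ assigns the variables in $\var(\vp)$, and $n(\vp) := \abs{\var(\vp)}$. The clause-set $\vp * F$ arises by deleting the satisfied clauses and the falsified literals. The \textbf{negation of $\vp$} is the clause of all literals falsified by $\vp$.

Clauses $C, D$ \textbf{clash} if there is $x \in C$ with $\ol{x} \in D$, that is, if no assignment falsifies both. So $F \in \Uhit$ iff every total assignment falsifies exactly one clause of $F$. This shows that $\Uhit$ is stable under partial assignments. It also shows $\sum_{C \in F} 2^{-\abs{C}} = 1$, whence
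\begin{equation}\label{eq:count}
  c(F) \le 2^k \quad \text{if $F \in \Uhit$ has only clauses of length at most $k$.}
\end{equation}

\subsection{Resolution}

If $C, D$ clash in exactly one literal $x \in C$, then $(C \cup D) \sm \set{x,\ol{x}}$ is their \textbf{resolvent}. A \textbf{derivation} from $F$ is a sequence of clauses, each belonging to $F$ or obtained by a \textbf{step}, that is, as the resolvent of two earlier clauses. A \textbf{refutation} is a derivation of $\bot$. For unsatisfiable $F$ let $\comp(F)$ be the least number of steps of a refutation, and let the \textbf{width} $\wid(F)$ be the least $w$ such that some refutation has only clauses of length at most $w$. The \textbf{DP-reduction} $\dpl_v(F)$ replaces the clauses containing the variable $v$ by all their resolvents on $v$.

\begin{definition}\label{def:R}
  For $m \in \NN$ let $R(m) := \max \set{\comp(F) : F \in \Uhit,\ c(F) \le m}$.
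\end{definition}
We use three standard facts, each proved by induction along the refutation.
\begin{description}
\item[(R1)] From $F$ one can derive a clause falsified by $\vp$ in at most $\comp(\vp * F)$ steps.
\item[(R2)] If every clause of $F$ contains a clause of $G$, then $\comp(G) \le \comp(F)$.
\item[(R3)] A refutation of $F$ yields a refutation of $\vp * F$, in which every clause consists of unassigned literals of some original clause not satisfied by $\vp$.
\end{description}

A \textbf{subcube-dag} over a finite set $V$ of variables is a rooted directed acyclic graph of out-degree at most two, whose nodes are labelled by partial assignments. The root has the empty label, and every total assignment extending the label of an inner node must extend the label of one of its children. The width of the dag is the largest $n(\vp)$ of a label. A refutation of $F$ yields a subcube-dag: start from $\bot$, pass from resolvents to their parent clauses, and label every clause by the partial assignment whose negation it is. The labels of the leaves then falsify clauses of $F$.

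\begin{definition}\label{def:extendible}
  A non-empty set $\Pa$ of partial assignments over $V$ is \textbf{$w$-extendible} if it is closed under restriction to fewer variables, and if for all $\vp \in \Pa$ with $n(\vp) < w$ and all $v \in V$ some extension of $\vp$ in $\Pa$ assigns $v$.
\end{definition}

\begin{lemma}[\cite{AD08}]\label{lem:AD}
  If $\Pa$ is $w$-extendible, then every subcube-dag of width less than $w$ has a leaf with label in $\Pa$. So if no element of $\Pa$ falsifies a clause of the unsatisfiable clause-set $F$, then $\wid(F) \ge w$.
\end{lemma}
\begin{proof}
  The label of the root is in $\Pa$. We show that an inner node with label $\vp \in \Pa$ has a child with label in $\Pa$. This is clear if $\vp$ extends the label of a child. Otherwise the cube of total extensions of $\vp$ is covered by two proper subcubes, one for each child. These must be the two halves given by some variable $v$. An extension of $\vp$ in $\Pa$ which assigns $v$ thus extends the label of a child. \qed
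\end{proof}

\subsection{Decision trees}

Something is \textbf{determined with $k$ queries} if it is computed by a decision tree of depth at most $k$. Repeated queries are always dropped, so that branches are partial assignments.

\begin{lemma}\label{lem:trees}
  The following constructions yield elements of $\Uhit$.
  \begin{enumerate}
  \item\label{lem:trees1} Consider finitely many decision trees of depth at most $k$, such that every total assignment is accepted by exactly one of them. The negations of all accepting branches form a clause-set in $\Uhit$ with clauses of length at most $k$.
  \item\label{lem:trees2} Consider $F \in \Uhit$ with clauses of length at most $k$, and for every $v \in \var(F)$ a decision tree of depth at most $\ell$, on its own new variables, which computes a value for $v$. \textbf{Substitution} of these trees replaces each $C \in F$ by the following clauses: for every literal of $C$ choose a branch of its tree which makes it false, and negate the union of these branches. The result is in $\Uhit$, with clauses of length at most $k\ell$.
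  \end{enumerate}
\end{lemma}
\begin{proof}
  A total assignment follows exactly one branch in every tree. In Part \ref{lem:trees1} exactly one of these branches is accepting. In Part \ref{lem:trees2} the computed values falsify exactly one $C \in F$. In both cases exactly one new clause is falsified. \qed
\end{proof}

\section{Beyond singular DP-reduction}
\label{sec:upper}

For $F \in \Uhit$ and a literal $x$ occurring only once, DP-reduction has the same effect as setting $x$ to true (see Subsection 3.2 of \cite{KZ13}). In this section we show that resolution can set any literal to true, at a price governed by its degree.

\begin{lemma}\label{lem:elim}
  Consider $F \in \Uhit$ and a literal $x$ with $a := \ldeg_F(x) \ge 1$. Then
  \begin{displaymath}
    \comp(F) \le \comp(\pao x1 * F) + \ldeg_F(\ol{x}) \cdot (R(a)+1).
  \end{displaymath}
\end{lemma}
\begin{proof}
  Consider $D \in F$ with $\ol{x} \in D$, and let $\vp$ have the negation $(D \sm \set{\ol{x}}) \cup \set{x}$. Then $\vp$ satisfies the clauses containing $\ol{x}$. It also satisfies the clauses containing neither $x$ nor $\ol{x}$, since they clash with $D$. So $\vp * F \in \Uhit$ has at most $a$ clauses. By (R1) we derive a subclause of $(D \sm \set{\ol{x}}) \cup \set{x}$ in at most $R(a)$ steps. If it contains $x$, then we resolve it with $D$. Either way we have a subclause of $D \sm \set{\ol{x}}$. After doing so for all $D$, we apply (R2). \qed
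\end{proof}

\begin{example}\label{exp:elim}
  Consider the nonsingular clause-set
  \begin{displaymath}
    F := \set{\set{v_1,v_2,v_3},\set{\ol{v_1},\ol{v_2},\ol{v_3}},\set{\ol{v_1},v_2},\set{\ol{v_2},v_3},\set{\ol{v_3},v_1}} \in \Uhit
  \end{displaymath}
  and $x := v_1$. For $D = \set{\ol{v_1},v_2}$ we have $\vp * F = \set{\set{v_3},\set{\ol{v_3}}}$, so we derive $\set{v_1,v_2}$ and then $\set{v_2}$. For $D = \set{\ol{v_1},\ol{v_2},\ol{v_3}}$ already $\set{\ol{v_3},v_1}$ is falsified by $\vp$, and we obtain $\set{\ol{v_2},\ol{v_3}}$. Together with $\set{\ol{v_2},v_3}$ this is $\pao{v_1}1 * F$.
\end{example}

\begin{theorem}\label{thm:upper}
  For all $m \in \NN$ we have $R(m) < m^{\log m}$.
\end{theorem}
\begin{proof}
  Let $S(m) := R(m)+1$, so $S(1) = 1$. Consider $F \in \Uhit$ with $c(F) = m \ge 2$, and let $x$ be the rarer literal of a variable in which two clauses clash. Then $1 \le \ldeg_F(x) \le m/2$, and Lemma \ref{lem:elim} yields $S(m) \le S(m-1) + (m-1) S(\lfloor m/2 \rfloor)$. Since $S$ is non-decreasing, unfolding the first summand and using induction gives
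  \begin{displaymath}
    S(m) \le 1 + \frac{m(m-1)}2\, S(\lfloor m/2 \rfloor) \le \frac{m^2}2 \cdot 2^{(\log m - 1)^2} = 2^{(\log m)^2},
  \end{displaymath}
  as claimed. \qed
\end{proof}

\section{Races and pointers}
\label{sec:races}

We now begin the construction of the hard clause-sets. It depends on an integer $d \ge 2$, from which the following integers are derived.
\begin{displaymath}
  \begin{array}{l@{\qquad}l}
    r := d^2 & \text{the number of players in a race,}\\
    s := 128\, r^2 \lceil \ln(r+1) \rceil & \text{the length of a sample,}\\
    b := ds & \text{the number of races in a pointer,}\\
    u := 4rb & \text{the cost of testing one nonzero value of a pointer,}\\
    \theta := rb/8 & \text{the threshold for ``few'' variables of a pointer,}\\
    k := 500\, r^2 d u & \text{the bound on the clause-length,}\\
    w := r^3\theta/4 = r^3u/128 & \text{the bound on the width.}
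  \end{array}
\end{displaymath}
We note for later use that
\begin{equation}\label{eq:param}
  4r^2 s = du, \qquad u \ge 1024\, r^3, \qquad k = \Theta(d^{12} \log d), \qquad w = \frac{dk}{64000}.
\end{equation}
Races are introduced in Subsection \ref{sec:defrace}. They are used twice, inside the pointers of Subsection \ref{sec:defpointer}, and on top of them in Section \ref{sec:scenarios}.

\subsection{Races}
\label{sec:defrace}

\begin{definition}\label{def:race}
  A \textbf{race} has boolean variables $v_{i,j,t}$ for different ``players'' $i, j \in [r]$ and $t \in [2r]$. The variable $v_{i,j,t}$ is \textbf{owned by $i$} and \textbf{directed against $j$}. For a total assignment let $\tau(i,j)$ be the least $t$ with $v_{i,j,t} = 1$, or $\infty$ if there is none. Player $i$ \textbf{wins} if
  \begin{displaymath}
    \sum_{j \ne i} \tau(i,j) \le 2r \qquad \text{and} \qquad \tau(i,j) < \tau(j,i) \text{ for all } j \ne i.
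  \end{displaymath}
\end{definition}

\begin{lemma}\label{lem:race}
  Consider a race and a player $i$.
  \begin{enumerate}
  \item\label{lem:race1} There is at most one winner. If there is one, then at least $r-1$ variables have value $1$.
  \item\label{lem:race2} Whether $i$ wins is determined with $4r$ queries. So the winner, or the absence of a winner, is determined with $4r^2$ queries.
  \item\label{lem:race3} Assume that the partial assignment $\vp$ sets no variable directed against $i$ to $1$, and at most $r$ variables owned by $i$ to $0$. Then $i$ wins under some total extension of $\vp$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part \ref{lem:race1} is immediate from the definition. For Part \ref{lem:race2} go through all $j \ne i$, and read $v_{i,j,1}, v_{i,j,2}, \dots$ up to the first $1$. Reject if this is not completed after $2r$ queries in total. Otherwise check that $v_{j,i,t} = 0$ for all $j \ne i$ and $t \le \tau(i,j)$, using at most $2r$ further queries.

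  For Part \ref{lem:race3} set the unassigned variables owned by $i$ to $1$, and all other unassigned variables to $0$. Then $\tau(j,i) = \infty$ for all $j \ne i$. Furthermore $\tau(i,j) - 1$ is at most the number of $t$ with $\vp(v_{i,j,t}) = 0$, and so $\sum_{j \ne i} \tau(i,j) \le (r-1) + r$. \qed
\end{proof}

\begin{example}\label{exp:race}
  The single value $v_{2,1,1} = 1$ prevents player $1$ from winning. To achieve the same by zeros, more than $r$ of them are needed. So for the all-zero assignment more than $r^2$ variables have to be exhibited in order to certify that nobody wins.
\end{example}

\subsection{Pointers}
\label{sec:defpointer}

\begin{definition}\label{def:pointer}
  A \textbf{pointer} consists of $b$ races on disjoint sets of variables. For a total assignment let $E(i) \sse [b]$ be the set of races won by player $i$. The \textbf{value} of the pointer is $i \in [r]$ if $\abs{E(i)} \ge 3b/4$, and $0$ if there is no such $i$. The assignment is \textbf{tame} if the value is nonzero, or if fewer than $\theta$ variables are set to $1$.
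\end{definition}
The sets $E(i)$ are pairwise disjoint, so the value is well-defined. By Lemma \ref{lem:race}, Part \ref{lem:race2}, for a given $i \in [r]$ the set $E(i)$ is determined with $u$ queries, and with it whether the value is $i$. The next lemma shows how many variables may be held fixed while the value is being changed.

\begin{lemma}\label{lem:pointer}
  Consider a tame assignment $\xi$ for a pointer, and a set $U$ of its variables.
  \begin{enumerate}
  \item\label{lem:pointer1} If $\abs{U} < \theta$, then some tame assignment with value $0$ agrees with $\xi$ on $U$.
  \item\label{lem:pointer2} If $\abs{U} \le r\theta$, then some tame assignment with nonzero value agrees with $\xi$ on $U$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For Part \ref{lem:pointer1} set all variables outside of $U$ to $0$. Fewer than $\theta$ ones remain, while a nonzero value needs at least $\frac 34 b (r-1) \ge \theta$ ones by Lemma \ref{lem:race}, Part \ref{lem:race1}.

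  For Part \ref{lem:pointer2} we may assume that $\xi$ has value $0$, and thus fewer than $\theta$ ones. Call $(i,j) \in [r] \times [b]$ blocked if in race $j$ some variable directed against $i$ is set to $1$ by $\xi$, or more than $r$ variables owned by $i$ belong to $U$. The first reason applies to fewer than $\theta$ pairs, and the second to at most $\abs{U}/r \le \theta$ pairs. Since $2\theta = rb/4$, some player $i$ is blocked in fewer than $b/4$ races. In each of the other races apply Lemma \ref{lem:race}, Part \ref{lem:race3}, to the restriction of $\xi$ to $U$. The resulting assignment has value $i$. \qed
\end{proof}

\section{Scenarios}
\label{sec:scenarios}

In this section we run $r$ further races, whose variables are computed from pointers. The result is Lemma \ref{lem:escape}, on which the lower bound rests.

Take $r$ disjoint races, the \textbf{upper races}, numbered $1, \dots, r$, and let $B$ be the set of all their variables. The elements of $B$ are only names, and will not occur in our clause-sets. For every $\beta \in B$ take a pointer on its own set $X_\beta$ of variables, and write $E_\beta(i)$ for its sets $E(i)$. Let $X := \bigcup_{\beta \in B} X_\beta$.

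\begin{definition}\label{def:profile}
  A \textbf{profile} is a vector $p \in \set{0,\dots,r}^B$. For an assignment $\xi \in \set{0,1}^X$ the values of the pointers form the profile $p(\xi)$. A profile $p$ evaluates the upper races by
  \begin{displaymath}
    \beta \mapsto 1 \ \text{ if } p_\beta = 0, \qquad\qquad \beta \mapsto 0 \ \text{ if } p_\beta \ne 0.
  \end{displaymath}
  Let $h \in \set{0,\dots,r}$ be maximal such that each of the first $h$ upper races has a winner. The tuple $(i_1,\dots,i_h)$ of these winners is the \textbf{outcome} of $p$.
\end{definition}
Note the negation: the ones of the upper races, of which a single one can stop a player, correspond to the pointer value which is expensive to hold fixed.

Whether $p$ has a given outcome $(i_1,\dots,i_h)$ is decided by testing the $h$ stated winners and, if $h < r$, testing that race $h+1$ has no winner. By Lemma \ref{lem:race}, Part \ref{lem:race2}, this reads at most $4rh + 4r^2 \le 8r^2$ entries of $p$. For every outcome fix such a decision tree, where a query of $p_\beta$ branches on all $r+1$ values.

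\begin{definition}\label{def:scenario}
  A \textbf{scenario} is an accepting branch of one of these trees, considered as a map $\sigma: \dom(\sigma) \rightarrow \set{0,\dots,r}$ with $\dom(\sigma) \sse B$. The set of all scenarios is $\Sigma$.
\end{definition}

\begin{lemma}\label{lem:scenario}
  Every profile extends exactly one scenario, and profiles extending the same scenario have the same outcome. We have $1 \le \abs{\dom(\sigma)} \le 8r^2$ for $\sigma \in \Sigma$, and $\abs{\Sigma} \le (r+1)^{8r^2} \le e^{s/16}$.
\end{lemma}
\begin{proof}
  Every profile has exactly one outcome, and follows exactly one branch of the corresponding tree. The domains are non-empty, since not all profiles have the same outcome. Every scenario is extended by at least a fraction $(r+1)^{-8r^2}$ of all profiles, which bounds their number. \qed
\end{proof}

\begin{definition}\label{def:good}
  An assignment $\xi \in \set{0,1}^X$ is \textbf{good} if it is tame on every pointer, and if under $p(\xi)$ every upper race has a winner.
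\end{definition}
Good assignments exist, since every pointer has a tame assignment with value $0$ (all zeros) and one with nonzero value, so that the upper races can be evaluated at will.

\begin{lemma}\label{lem:escape}
  Consider a good assignment $\xi$, a set $U \sse X$ with $\abs{U} < w$, and a scenario $\sigma$. Then there is a good assignment $\xi'$, agreeing with $\xi$ on $U$, such that $p(\xi')$ does not extend $\sigma$.
\end{lemma}
\begin{proof}
  We may assume that $p := p(\xi)$ extends $\sigma$, and by Lemma \ref{lem:scenario} it suffices to change the winner of one upper race. We call $\beta \in B$
  \begin{itemize}
  \item \emph{stuck at $1$} if $p_\beta = 0$ and $\abs{U \cap X_\beta} > r\theta$;
  \item \emph{stuck at $0$} if $p_\beta \ne 0$ and $\abs{U \cap X_\beta} \ge \theta$.
  \end{itemize}
  By Lemma \ref{lem:pointer}, if $\beta$ is not stuck, then its boolean value can be flipped by changing only variables in $X_\beta \sm U$, keeping the pointer tame.

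  Call $(h,i) \in [r] \times [r]$ blocked if in the upper race $h$ some variable directed against $i$ is stuck at $1$, or more than $r$ variables owned by $i$ are stuck at $0$. At most $\abs{U}/(r\theta)$ elements of $B$ are stuck at $1$, and at most $\abs{U}/\theta$ are stuck at $0$. So the number of blocked pairs is at most
  \begin{displaymath}
    \frac{2\abs{U}}{r\theta} < \frac{2w}{r\theta} = \frac{r^2}2 \le r(r-1).
  \end{displaymath}
  There are $r(r-1)$ pairs $(h,i)$ where $i$ is not the present winner of race $h$, and thus one of them is not blocked. By Lemma \ref{lem:race}, Part \ref{lem:race3}, there is an evaluation of race $h$ which keeps the stuck variables and lets $i$ win. We realise it by flipping variables which are not stuck, and leave the other upper races unchanged. \qed
\end{proof}

\section{Electing a unique scenario}
\label{sec:election}

This section constructs the clause-set $F_d \in \Uhit$. Subsections \ref{sec:objections} and \ref{sec:samples} equip every scenario with an objection and a sample. Subsection \ref{sec:leader} defines the leader of an assignment, and Subsection \ref{sec:clauseset} shows that the leader can verify its own election with $k$ queries.

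\subsection{Objections}
\label{sec:objections}

\begin{definition}\label{def:objection}
  An \textbf{objection} to a scenario $\sigma$ is a pair $(\beta,i) \in \dom(\sigma) \times [r]$. It is \textbf{valid} for $\xi \in \set{0,1}^X$ if exactly one of the equations $p(\xi)_\beta = i$ and $\sigma(\beta) = i$ holds.
\end{definition}
Of two different values at least one is nonzero. So $\sigma$ has a valid objection iff $p(\xi)$ does not extend $\sigma$. Validity of $(\beta,i)$ is determined with $u$ queries to $X$, by computing $E_\beta(i)$.

Number the objections to $\sigma$ by $0, \dots, D_\sigma - 1$, where $1 \le D_\sigma \le 8r^3 \le u-3$ by \eqref{eq:param}. For every $\sigma \in \Sigma$ take a set $Z_\sigma$ of $2u$ new variables, and let
\begin{displaymath}
  V := X \cup \bigcup_{\sigma \in \Sigma} Z_\sigma .
\end{displaymath}
Notions defined for assignments to $X$ apply to $\psi \in \set{0,1}^V$ by restriction.

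\begin{definition}\label{def:standing}
  Consider $\psi \in \set{0,1}^V$. The \textbf{selected objection} to $\sigma$ is given by the number of ones in $Z_\sigma$, taken modulo $D_\sigma$. The scenario $\sigma$ is \textbf{defeated} if its selected objection is valid, and \textbf{standing} otherwise.
\end{definition}
Whether $\sigma$ is standing is determined with $3u$ queries: we read all of $Z_\sigma$, and then compute $E_\beta(i)$ for the selected objection $(\beta,i)$. We call this \emph{testing $\sigma$}. The scenario extended by $p(\psi)$ is always standing, but there may be many others.

\subsection{Samples}
\label{sec:samples}

Every scenario $\sigma$ receives a \textbf{sample} $K_\sigma \in [b]^s$. We say that $\sigma$ \textbf{overlooks} a set $E \sse [b]$ if at most $s/2$ of the $s$ entries of $K_\sigma$ lie in $E$.

\begin{lemma}\label{lem:samples}
  The samples can be chosen such that every $E \sse [b]$ with $\abs{E} \ge 3b/4$ is overlooked by fewer than $16d$ scenarios.
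\end{lemma}
\begin{proof}
  Choose all entries independently and uniformly. By Hoeffding's inequality \cite{Ho63}, the mean of $s$ independent $\set{0,1}$-variables falls short of its expectation by $t$ or more with probability at most $e^{-2st^2}$. So a given $\sigma$ overlooks a given $E$ with probability at most $e^{-s/8}$. By Lemma \ref{lem:scenario}, the probability that some $E$ is overlooked by $16d$ different scenarios is at most
  \begin{displaymath}
    2^b \cdot \big(\abs{\Sigma}\, e^{-s/8}\big)^{16d} \le 2^b \cdot e^{-ds} = (2/e)^b,
  \end{displaymath}
  which is less than $1$. \qed
\end{proof}
We fix such samples once and for all; they do not depend on the assignment.

\subsection{The leader}
\label{sec:leader}

\begin{definition}\label{def:confirmed}
  Consider $\psi \in \set{0,1}^V$, and let $p := p(\psi)$. The \textbf{confirmed profile} $q = q(\psi)$ is defined as follows. For $i \in [r]$ we have $q_\beta = i$ iff $p_\beta = i$ and every scenario overlooking $E_\beta(i)$ is defeated. In all other cases $q_\beta = 0$.
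\end{definition}
Being defeated refers to $p$ and not to $q$, so this definition is not circular.

\begin{lemma}\label{lem:defeat}
  Consider $\psi \in \set{0,1}^V$, and let $\alpha$ be the scenario extended by $q(\psi)$. If $\alpha$ is defeated, with selected objection $(\beta,i)$, then $\abs{E_\beta(i)} \ge 3b/4$, and some standing scenario overlooks $E_\beta(i)$.
\end{lemma}
\begin{proof}
  Since $\alpha(\beta) = q_\beta$, exactly one of $p_\beta = i$ and $q_\beta = i$ holds. The second equation implies the first, so $p_\beta = i$ and $q_\beta \ne i$. The assertions follow by Definitions \ref{def:pointer} and \ref{def:confirmed}. \qed
\end{proof}

Fix a linear order on $\Sigma$.
\begin{definition}\label{def:leader}
  Consider $\psi \in \set{0,1}^V$, and let $\alpha$ be the scenario extended by $q(\psi)$. If $\alpha$ is standing, then the \textbf{leader} of $\psi$ is $\alpha$. Otherwise the leader is the first standing scenario overlooking $E_\beta(i)$, where $(\beta,i)$ is the selected objection to $\alpha$.
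\end{definition}
So every total assignment has exactly one leader, and the leader is standing. The point of the confirmed profile is that \emph{every} standing scenario can compute it without error from its own sample.

\begin{lemma}\label{lem:compute}
  For $\sigma \in \Sigma$ and $\beta \in B$ there is a decision tree of depth at most $50du$ which outputs $q(\psi)_\beta$ for all $\psi \in \set{0,1}^V$ under which $\sigma$ is standing.
\end{lemma}
\begin{proof}
  The tree proceeds as follows.
  \begin{enumerate}
  \item Determine the winners of the races of pointer $\beta$ listed in $K_\sigma$. This takes $4r^2s = du$ queries. If no player wins for more than $s/2$ entries, then output $0$. Otherwise let $i$ be the unique such player.
  \item Compute $E_\beta(i)$ with $u$ queries. If $\abs{E_\beta(i)} < 3b/4$, then output $0$.
  \item Test all scenarios overlooking $E_\beta(i)$. By Lemma \ref{lem:samples} this takes at most $16d \cdot 3u$ queries. Output $i$ if all of them are defeated, and $0$ otherwise.
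  \end{enumerate}
  The depth is at most $du + u + 48du \le 50du$. If the output is $i \ne 0$, then $q_\beta = i$ has been verified directly. Conversely assume $q_\beta = i \ne 0$. Then all scenarios overlooking $E_\beta(i)$ are defeated. Since $\sigma$ is standing, it does not overlook $E_\beta(i)$. So the first stage finds $i$, and the output is $i$. \qed
\end{proof}

\subsection{The clause-set}
\label{sec:clauseset}

\begin{lemma}\label{lem:verify}
  For $\sigma, \alpha \in \Sigma$ there is a decision tree $T_{\sigma,\alpha}$ of depth at most $k$, which accepts $\psi \in \set{0,1}^V$ iff $\sigma$ is the leader of $\psi$ and $q(\psi)$ extends $\alpha$. Every branch of $T_{\sigma,\alpha}$ assigns all variables of $Z_\sigma$.
\end{lemma}
\begin{proof}
  The tree proceeds as follows.
  \begin{enumerate}
  \item Test $\sigma$, and reject if it is defeated. This is correct, since leaders are standing.
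  \item For all $\beta \in \dom(\alpha)$ compute $q_\beta$ by Lemma \ref{lem:compute}, and reject unless $q_\beta = \alpha(\beta)$.
  \item Now $\alpha$ is known to be the scenario extended by $q$. Test $\alpha$. If it is defeated, with selected objection $(\beta,i)$, then this test has computed $E_\beta(i)$, and we test all scenarios overlooking this set. By Lemmas \ref{lem:defeat} and \ref{lem:samples} there are fewer than $16d$ of them. This determines the leader; accept iff it is $\sigma$.
  \end{enumerate}
  The depth is at most $3u + 8r^2 \cdot 50du + 3u + 48du \le 500r^2du = k$. \qed
\end{proof}

\begin{definition}\label{def:F}
  The clause-set $F_d$ consists of the negations of the accepting branches of all trees $T_{\sigma,\alpha}$ for $\sigma, \alpha \in \Sigma$.
\end{definition}
Every $\psi \in \set{0,1}^V$ has exactly one leader, and $q(\psi)$ extends exactly one scenario. So exactly one tree accepts $\psi$, and by Lemma \ref{lem:trees}, Part \ref{lem:trees1}, we obtain:
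\begin{corollary}\label{cor:F}
  $F_d \in \Uhit$, and all clauses of $F_d$ have length at most $k$.
\end{corollary}

\section{Lower bounds for resolution}
\label{sec:lower}

Subsection \ref{sec:width} bounds the width of $F_d$, and Subsection \ref{sec:size} converts this into a bound on size. Of the election we only need that a falsified clause exhibits a standing scenario $\sigma$ together with all variables of $Z_\sigma$.

\subsection{Width}
\label{sec:width}

\begin{definition}\label{def:witness}
  Consider a partial assignment $\vp$ over $V$. A scenario $\sigma$ is \textbf{exposed} by $\vp$ if $\abs{\var(\vp) \cap Z_\sigma} > u$. A \textbf{witness} for $\vp$ is a total extension $\psi \in \set{0,1}^V$ which is good, and under which all scenarios exposed by $\vp$ are defeated. Let $\Pa_d$ be the set of partial assignments having a witness.
\end{definition}

\begin{lemma}\label{lem:nofalse}
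  No $\vp \in \Pa_d$ falsifies a clause of $F_d$.
\end{lemma}
\begin{proof}
  Otherwise $\vp$ extends an accepting branch of some $T_{\sigma,\alpha}$. This branch assigns all of $Z_\sigma$, so $\sigma$ is exposed, and thus defeated under a witness $\psi$. But $\psi$ is accepted by $T_{\sigma,\alpha}$, so $\sigma$ is its leader, and is standing. \qed
\end{proof}

\begin{lemma}\label{lem:extendible}
  $\Pa_d$ is $w$-extendible.
\end{lemma}
\begin{proof}
  The empty assignment is in $\Pa_d$, since good assignments exist. A witness for $\vp$ is also a witness for all restrictions of $\vp$. Now consider $\vp \in \Pa_d$ with $n(\vp) < w$, a witness $\psi$, and $v \in V \sm \var(\vp)$. If assigning $v$ exposes no new scenario, then we extend $\vp$ by the value $\psi(v)$, and keep the witness. So assume $v \in Z_\sigma$ with $\abs{\var(\vp) \cap Z_\sigma} = u$.

  For every scenario $\sigma'$ exposed by $\vp$ let $Q_{\sigma'} \sse X$ be the set of variables read under $\psi$ when the validity of its selected objection is determined. We have $\abs{Q_{\sigma'}} \le u < \abs{\var(\vp) \cap Z_{\sigma'}}$. Let $U$ be the union of $\var(\vp) \cap X$ and all these $Q_{\sigma'}$. Then $\abs{U} \le n(\vp) < w$.

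  We change $\psi$ into $\psi'$ in two stages. First, by Lemma \ref{lem:escape} we change variables in $X \sm U$ such that the assignment stays good, while its profile does not extend $\sigma$. So now $\sigma$ has a valid objection. Second, we set the $u$ variables in $Z_\sigma \sm \var(\vp)$ such that this objection is selected, which is possible since $u \ge D_\sigma$.

  Then $\psi'$ extends $\vp$, and $\sigma$ is defeated under $\psi'$. Every $\sigma'$ exposed by $\vp$ is still defeated, since neither $Z_{\sigma'}$ nor $Q_{\sigma'}$ has been touched. Hence $\psi'$ is a witness for the extension of $\vp$ by the value $\psi'(v)$. \qed
\end{proof}

By Corollary \ref{cor:F}, Lemmas \ref{lem:AD}, \ref{lem:nofalse}, \ref{lem:extendible} and \eqref{eq:param} we obtain the first main result:
\begin{theorem}\label{thm:width}
  For $d \ge 2$ the clause-set $F_d \in \Uhit$ has clauses of length at most $k = \Theta(d^{12} \log d)$, while $\wid(F_d) \ge w = dk/64000 = \Omega(k^{13/12}/(\log k)^{1/12})$.
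\end{theorem}

\subsection{Size}
\label{sec:size}

\begin{definition}\label{def:xor}
  For $F \in \Uhit$ let $F^{\oplus}$ be obtained by substituting for every variable $v$ the decision tree of depth $2$ for $v' \oplus v''$, with new variables $v', v''$ (recall Lemma \ref{lem:trees}, Part \ref{lem:trees2}). Let $G_d := F_d^{\oplus}$.
\end{definition}

\begin{lemma}\label{lem:xor}
  $G_d \in \Uhit$ is nonsingular, and $c(G_d) \le 4^k$. If $w > k$, then $\comp(G_d) \ge (4/3)^w$.
\end{lemma}
\begin{proof}
  By Lemma \ref{lem:trees} we have $G_d \in \Uhit$ with clauses of length at most $2k$, and \eqref{eq:count} bounds their number. Since $F_d$ is minimally unsatisfiable, each of its variables $v$ occurs in both signs. Each occurrence gives rise to occurrences of all four literals over $v', v''$, and so $G_d$ is nonsingular.

  For every $v \in \var(F_d)$ independently, choose one of $v', v''$ and a value for it, uniformly at random. For the resulting partial assignment $\vp$ the clause-set $\vp * G_d$ is $F_d$, up to renaming and flipping variables. Call a clause wide if it has variables from at least $w$ of the pairs $\set{v',v''}$. Each such pair satisfies it with probability at least $1/4$, so a wide clause remains unsatisfied with probability at most $(3/4)^w$. No clause of $G_d$ is wide, since $w > k$. If some refutation had fewer than $(4/3)^w$ steps, then some $\vp$ would satisfy all of its wide clauses. By (R3) we would get $\wid(F_d) < w$, contradicting Theorem \ref{thm:width}. \qed
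\end{proof}

\begin{theorem}\label{thm:size}
  For $d \rightarrow \infty$ the nonsingular clause-sets $G_d \in \Uhit$ fulfil $c(G_d) \rightarrow \infty$, and for sufficiently large $d$ we have
  \begin{displaymath}
    \comp(G_d) \ge c(G_d)^{\Omega(d)} \ge c(G_d)^{(\log c(G_d))^{1/13}}.
  \end{displaymath}
  Moreover $\log R(m) = \Omega\big((\log m)^{13/12}/(\log\log m)^{1/12}\big)$.
\end{theorem}
\begin{proof}
  For $d > 64000$ we have $w > k$, and Lemma \ref{lem:xor} yields
  \begin{displaymath}
    \comp(G_d) \ge (4/3)^w = (4^k)^{\gamma d} \ge c(G_d)^{\gamma d}, \qquad \text{where } \gamma := \frac{\log(4/3)}{128000}.
  \end{displaymath}
  From $\comp(G_d) \rightarrow \infty$ and Theorem \ref{thm:upper} follows $c(G_d) \rightarrow \infty$. Since $\log c(G_d) \le 2k = O(d^{12} \log d)$, eventually $\gamma d \ge (\log c(G_d))^{1/13}$.

  For large $m$ choose the largest $d$ with $4^k \le m$. Increasing $d$ by one changes $k$ only by a bounded factor, so $\log m = \Theta(k) = \Theta(d^{12} \log d)$, and thus $d = \Theta((\log m / \log\log m)^{1/12})$. Now $\log R(m) \ge \log \comp(G_d) \ge 2\gamma dk = \Omega(d \log m)$. \qed
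\end{proof}

\section{Applications to DP-reduction, cutting planes and query complexity}
\label{sec:app}

We draw three conclusions. The first uses Theorem \ref{thm:size}, while the other two go back to Theorem \ref{thm:width} and its proof.

\subsection{DP-reduction}

By \cite{KZ13} all clause-sets arising from $G_d$ by DP-reductions are in $\Uhit$, and each depends only on the set of eliminated variables. However there is no way to reach $\set{\bot}$ through small ones.

\begin{corollary}\label{cor:dp}
  For sufficiently large $d$, and for every order of the variables of $G_d$, DP-reduction in this order produces an intermediate clause-set with at least $c(G_d)^{(\log c(G_d))^{1/13}}$ clauses.
\end{corollary}
\begin{proof}
  The intermediate clause-sets together form a refutation. So one of them has at least $\comp(G_d)/n(G_d)$ clauses. Since $n(G_d) \le 2k \cdot 4^k \le (4^k)^2$, this is at least $(4^k)^{\gamma d - 2}$, and we conclude as for Theorem \ref{thm:size}. \qed
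\end{proof}

\subsection{Cutting planes}

A \textbf{semantic cutting planes refutation} is a sequence of linear inequalities over $\set{0,1}$-variables, ending with an unsatisfiable one, where every line expresses a clause or is implied by two earlier lines. This includes ordinary cutting planes with arbitrary coefficients.

A \textbf{triangle} in a product $A \times Y$ is a set $\set{(a,y) : f(a) < g(y)}$ for real functions $f, g$. A \textbf{triangle-dag} for a search problem on $A \times Y$ is a rooted directed acyclic graph of out-degree at most two, labelled by triangles, such that the root has label $A \times Y$, the label of an inner node is covered by those of its children, and on the label of each leaf some fixed answer is correct.

\begin{theorem}[Garg, G\"o\"os, Kamath, Sokolov \cite{GGKS20}]\label{thm:ggks}
  There is a constant $\Delta \in \NN$ with the following property. Consider an unsatisfiable clause-set $F$, and let $N := n(F)$ and $M := N^\Delta$. Consider the problem of finding, for $a \in [M]^{\var(F)}$ and $y \in \set{0,1}^{\var(F) \times [M]}$, a clause of $F$ falsified by the assignment $v \mapsto y_{v,a_v}$. Every triangle-dag for this problem has $N^{\Omega(\wid(F))}$ nodes.
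\end{theorem}

\begin{theorem}\label{thm:cp}
  There are $H_d \in \Uhit$ with $c(H_d) \rightarrow \infty$, such that for sufficiently large $d$ every semantic cutting planes refutation of $H_d$ has at least $c(H_d)^{(\log c(H_d))^{1/17}}$ lines.
\end{theorem}
\begin{proof}
  Let $N := n(F_d)$, $M := N^\Delta$ and $\lambda := \lceil \log M \rceil$, and fix a surjection $\pi: \set{0,1}^\lambda \rightarrow [M]$. Obtain $H_d$ from $F_d$ by substituting for every $v$ the decision tree which reads $\lambda$ address variables, applies $\pi$ to obtain $a_v$, and returns the variable $y_{v,a_v}$. By Lemma \ref{lem:trees} and \eqref{eq:count} we have $H_d \in \Uhit$ with $c(H_d) \le 2^{k(\lambda+1)} = N^{O(k)}$. Also $c(H_d) \ge 2^\lambda \ge N \ge w$.

  Consider a refutation of $H_d$, and restrict the addresses to one preimage for each element of $[M]$. The pairs $(a,y)$ violating a line then form a triangle. For the last line this is everything, for a derived line it is covered by the triangles of its premises, and for a clause of $H_d$ the underlying clause of $F_d$ is a correct answer on it. So by Theorems \ref{thm:ggks} and \ref{thm:width} the number of lines is $N^{\Omega(dk)} \ge c(H_d)^{\Omega(d)}$.

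  Finally $N \le \abs{X} + 2u\abs{\Sigma}$, where $\abs{X}$ and $u$ are polynomial in $d$. So $\log N = O(d^4 \log d)$ by Lemma \ref{lem:scenario}, and $\log c(H_d) = O(k \log N) = O(d^{16} \log^2 d)$. \qed
\end{proof}

\subsection{Dag-like query complexity}

For a total boolean function $f$, the \textbf{unambiguous certificate complexity} $\UC(f)$ is the least $\ell$ such that the cube can be partitioned into subcubes, each fixing at most $\ell$ variables, on which $f$ is constant. It is an upper bound on the ordinary certificate complexity. The \textbf{dag-like query complexity} $\wid(f)$ is the least width of a subcube-dag where the label of every leaf makes $f$ constant \cite{GGKS20,FHRSV24}.

\begin{theorem}\label{thm:function}
  There are total boolean functions $f_d$ with $\UC(f_d) \le k+1$ and $\wid(f_d) \ge w$. Thus $\wid(f_d) \ge \UC(f_d)^{13/12 - o(1)}$.
\end{theorem}
\begin{proof}
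  Take a new variable $y_C$ for every $C \in F_d$, and let $f_d$ return $y_C$ for the unique clause $C$ falsified by the assignment to $V$. Falsifying $C$ and fixing $y_C$ gives the subcubes of a partition, and so $\UC(f_d) \le k+1$.

  Let $\Pa$ consist of all $\vp \cup \chi$, where $\vp \in \Pa_d$ and $\chi$ assigns at most $w$ of the new variables. By Lemma \ref{lem:extendible} the set $\Pa$ is $w$-extendible. By Lemma \ref{lem:AD} it remains to show that no $\vp \cup \chi \in \Pa$ makes $f_d$ constant. For that it suffices that the total extensions of $\vp$ falsify more than $w$ different clauses, since then for one of these $y_C$ is unassigned.

  Let $\psi$ be a witness for $\vp$, accepted by $T_{\sigma,\alpha}$. The leader $\sigma$ is standing, and so it is not exposed. Choose $u$ variables in $Z_\sigma \sm \var(\vp)$. Since $D_\sigma \le u-3$, there is $j \in \set{2,\dots,u-2}$ which is congruent modulo $D_\sigma$ to the number of ones of $\psi$ on these variables. Reassign them with exactly $j$ ones, in any of $\binom uj \ge \binom u2 > w$ ways (recall \eqref{eq:param}). This changes no selected objection, and thus neither the confirmed profile nor the leader. So all these assignments are accepted by $T_{\sigma,\alpha}$. They follow different branches, since all of $Z_\sigma$ is read, and hence they falsify different clauses. \qed
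\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

We have shown that the worst-case resolution complexity of unsatisfiable hitting clause-sets is quasi-polynomial and not polynomial, and that cutting planes does not refute them in polynomial size either. The following questions remain.
\begin{enumerate}
\item We have not determined the exponent of $\log m$ in $\log R(m)$; it lies between $13/12 - o(1)$ and $2$. Are there $F \in \Uhit$ with clauses of length at most $k$ and width $k^{2-o(1)}$? Our construction loses in particular because each pointer has to be sampled $\Theta(\log \abs{\Sigma})$ times.
\item The samples of Lemma \ref{lem:samples} are obtained by a probabilistic argument, and the constants are large. Is there a simple explicit hard family, whose small members explain the experiments of \cite{PS23}?
\item Does bounded-depth Frege polynomially simulate \textsc{Hitting}? This system lies between resolution, which does not, and $\mathrm{TC}^0$-Frege, which does \cite{US26}.
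\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABK16} S.~Aaronson, S.~Ben-David, and R.~Kothari. Separations in query complexity using cheat sheets. In \emph{Proc.\ STOC}, 2016.

\bibitem{AIK26} A.~Ambainis, J.~Iraids, and M.~Kokainis. Near-optimal separations of certificate complexity from randomized and quantum query complexity. arXiv:2609.11664, 2026.

\bibitem{AKK16} A.~Ambainis, M.~Kokainis, and R.~Kothari. Nearly optimal separations between communication (or query) complexity and partitions. In \emph{Proc.\ CCC}, 2016.

\bibitem{AD08} A.~Atserias and V.~Dalmau. A combinatorial characterization of resolution width. \emph{Journal of Computer and System Sciences}, 74(3):323--334, 2008.

\bibitem{BBGJK21} K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari. Unambiguous DNFs and Alon--Saks--Seymour. In \emph{Proc.\ FOCS}, 2021.

\bibitem{BK26} S.~Ben-David and R.~Kothari. Randomized query complexity can beat certificate complexity. arXiv:2609.15063, 2026.

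\bibitem{Be02} E.~Ben-Sasson. Size space tradeoffs for resolution. In \emph{Proc.\ STOC}, 2002.

\bibitem{BK94} S.~R. Buss and J.~Kraj\'{\i}\v{c}ek. An application of boolean complexity to separation problems in bounded arithmetic. \emph{Proceedings of the London Mathematical Society}, 69:1--21, 1994.

\bibitem{FHKIRSV23} Y.~Filmus, E.~A. Hirsch, S.~Kurz, F.~Ihringer, A.~Riazanov, A.~Smal, and M.~Vinyals. Irreducible subcube partitions. \emph{Electronic Journal of Combinatorics}, 30(3), 2023. arXiv:2212.14685.

\bibitem{FHRSV24} Y.~Filmus, E.~A. Hirsch, A.~Riazanov, A.~Smal, and M.~Vinyals. Proving unsatisfiability with hitting formulas. In \emph{Proc.\ ITCS}, 2024. arXiv:2302.06241.

\bibitem{GGKS20} A.~Garg, M.~G\"o\"os, P.~Kamath, and D.~Sokolov. Monotone circuit lower bounds from resolution. \emph{Theory of Computing}, 16(13):1--30, 2020.

\bibitem{Ho63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

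\bibitem{Iw89} K.~Iwama. CNF-satisfiability test by counting and polynomial average time. \emph{SIAM Journal on Computing}, 18(2):385--391, 1989.

\bibitem{KZ13} O.~Kullmann and X.~Zhao. On Davis-Putnam reductions for minimally unsatisfiable clause-sets. \emph{Theoretical Computer Science}, 492:70--87, 2013. arXiv:1202.2600.

\bibitem{KZ16} O.~Kullmann and X.~Zhao. Unsatisfiable hitting clause-sets with three more clauses than variables. arXiv:1604.01288, 2016.

\bibitem{Pa26} C.~Pabbaraju. Optimal unambiguous DNFs and Alon-Saks-Seymour. arXiv:2608.02533, 2026.

\bibitem{PS23} T.~Peitl and S.~Szeider. Are hitting formulas hard for resolution? \emph{Discrete Applied Mathematics}, 337:173--184, 2023. arXiv:2206.15225.

\bibitem{US26} Y.~Uezato and S.~Sonoda. Uniform subexponential $\mathsf{TC}^0$-Frege refutations of CNFs. arXiv:2612.06123, 2026.

\bibitem{Zu97} D.~Zuckerman. Randomness-optimal oblivious sampling. \emph{Random Structures \& Algorithms}, 11(4):345--367, 1997.

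\end{thebibliography}

\end{document}
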